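# Unconditional vanishing for characters of prime order over $\mathbb F_q(t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comeau-Lapointe, David, Lalín and Li proved that if one Dirichlet character of order $\ell$ over $\mathbb F_q(t)$, with conductor of degree $d_0$, has a given zero, then $\gg q^{2n/d_0}$ characters with conductor of degree at most $n$ have it. When $q$ has even order modulo $\ell$, we prove unconditionally that $\gg q^{n/4}$ characters vanish at the central point. The same holds for twists of constant elliptic curves of trace $0$ or $\pm2\sqrt q$. When that order exceeds $8$, this is a power larger than any value of $d_0$ could give. We also prove their conjecture that $1+pu^2$ is the $L$-function of a character of order $\ell$ whenever $p\equiv-1\pmod\ell$. For cubic twists we remove their hypothesis for all constant elliptic curves in characteristic at least $5$, except two isogeny classes when $q\equiv5\pmod{12}$.

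## 1. Introduction

Let $k=\mathbb F_q$ have odd characteristic $p$. Let $\ell\ne p$ be an odd prime, and let $e$ be the order of $q$ modulo $\ell$. We write $L$-functions in the variable $u=q^{-s}$ and include the Euler factor at infinity.

For a $q$-Weil number $\alpha$, let $N_\ell(\alpha;n)$ be the number of primitive Dirichlet characters $\chi$ of $k[t]$ of order $\ell$, with conductor of degree at most $n$, such that $L(\chi,1/\alpha)=0$. The central point corresponds to $\alpha=\sqrt q$.

Let $E_0/k$ be an elliptic curve with Frobenius eigenvalues $\alpha,\bar\alpha$ and trace $a=\alpha+\bar\alpha$. Put $E=E_0\times_k k(t)$. Then $L(E,\chi,u)=L(\chi,\alpha u)L(\chi,\bar\alpha u)$ by [CDLL, Theorem 3.1]. Let $N_\ell(E;n)$ count the characters as above with $L(E,\chi,1/q)=0$. Thus
$$N_\ell(E;n)\ge N_\ell(\alpha;n).$$
All lower bounds are for large $n$, with constants that may depend on everything except $n$.

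### Previous results

Li [Li] proved that many quadratic $L$-functions vanish at the central point, by pulling back one example along rational maps. Donepudi and Li [DL] extended this to odd $\ell$ in the Kummer case $e=1$. For example, they obtain the exponent $2/3-o(1)$ for $\ell=3$ when $p\equiv2\pmod3$ and $q$ is a power of $p^4$.

The best general result I know of is the following.

> **[CDLL, Theorems 1.1 and 1.2].** If some character of order $\ell$ with conductor of degree $d_0$ satisfies $L(\chi_0,1/\alpha)=0$, then $N_\ell(\alpha;n)\gg q^{2n/d_0}$. The same holds for $N_\ell(E;n)$ if $L(E,\chi_0,1/q)=0$.

This result has two limitations.

- It is conditional on the existence of $\chi_0$. For $e>1$, the examples in [CDLL] were found by computer, for finitely many pairs $(p,\ell)$.
- Every prime in the conductor of $\chi_0$ has degree divisible by $e$, so $d_0\ge e$. The theorem therefore never gives more than $q^{2n/e}$. For fixed $q$, this exponent tends to $0$ as $\ell\to\infty$.

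The recent advances [ELS], [Ki] and [KPS] concern the opposite problem of bounding the proportion of vanishing from above.

### New results

**Theorem A.** *Suppose that $e$ is even. For each $\alpha\in\{\pm\sqrt q,\pm\sqrt{-q}\}$,*
$$N_\ell(\alpha;n)\gg q^{n/4}\,n^{(\ell-1)/e-1}.$$
*The same bound holds for $N_\ell(E;n)$ whenever $a\in\{0,\pm2\sqrt q\}$.*

There is no hypothesis on a starting character, and the exponent $1/4$ is absolute. For even $e>8$ the bound exceeds, by a power of $q^n$, anything that the theorem of [CDLL] can yield. When $q=p\ge5$, Theorem A applies to every supersingular $E_0$ and to a set of primes $\ell$ of density $2/3$ [Ha]. The inequality $e>8$ holds for all but finitely many of these $\ell$.

**Corollary A′.** *If $\mathbb F_r\subseteq\mathbb F_q$ and $r$ has even order modulo $\ell$, then $N_\ell(\pm\sqrt q;n)\gg r^{n/4}$. In particular, if $p$ has even order modulo $\ell$, then infinitely many characters of order $\ell$ vanish at the central point over every finite field of characteristic $p$.*

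**Theorem B.** *Suppose that $q\equiv-1\pmod\ell$. For each choice of sign, there is a Dirichlet character of order $\ell$, with conductor of degree $4$, such that $L(\chi,u)=1\pm qu^2$. Consequently $N_\ell(\alpha;n)\gg q^{n/2}$ for each $\alpha\in\{\pm\sqrt q,\pm\sqrt{-q}\}$.*

The case $L(\chi,u)=1+pu^2$ was conjectured from numerical data in [CDLL, §5.2].

Call $E_0$ *exceptional* if $q\equiv5\pmod{12}$, $4\mid a$, and $4q-a^2$ is a perfect square. The exceptional curves form two isogeny classes when $q\equiv5\pmod{12}$.

**Theorem C.** *Let $p\ge5$, and let $E_0/k$ be any elliptic curve that is not exceptional. Then $N_3(E;n)\gg q^{\delta n}$ for some $\delta>0$. One may take $\delta=2/9$ if $q\equiv1\pmod3$. One may take $\delta=1/2$ if $q\ge17$ and $E_0$ has a $k$-rational $3$-isogeny.*

The main new case of Theorem C is $q\equiv2\pmod3$. It is the analogue of asking whether every elliptic curve over $\mathbb Q$ gains rank in cyclic cubic fields, a question studied in [FKK]. For $q\equiv1\pmod 3$ we use a construction of Dokchitser [Do].

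Theorems B and C use the following form of the pull-back argument.

**Proposition D.** *Let $C\to\mathbb P^1_k$ be a geometrically connected cyclic cover of degree $\ell$, with $d\ge3$ geometric branch points and with $C(k)\neq\emptyset$. Let $\psi$ be one of its nontrivial characters. Then $L(\psi,u)$ divides $L(\chi,u)$ for $\gg q^{2n/d}$ primitive Dirichlet characters $\chi$ of order $\ell$ with conductor of degree at most $n$.*

This is essentially the statement of [CDLL], with $\infty$ counted in $d$ when it ramifies. The proof written there ends with the bound $q^{(2/d-o(1))n}$, so we include a short proof without that loss.

### Methods and scope

The zeros in Theorems A and B are forced by a sign in a functional equation. The underlying phenomenon, root number $-1$ for generalized quaternion groups, goes back to Armitage [Ar] and Fröhlich [Fr]. Fröhlich studied the groups of order $4\ell$, and determining the sign by a congruence modulo $\ell$ is in the spirit of his work. We arrange the quaternion extension so that its cyclic quartic subextension is again a rational function field. The zero then belongs to a Dirichlet $L$-function.

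For Theorem C we find a rational curve over $k$ on a K3 surface isogenous to the one used in [FKK].

We do not improve the exponent $2/d$ for arbitrary $\alpha$. For $\ell\ge5$ we obtain no unconditional result for ordinary curves, or when $p$ has odd order modulo $\ell$. In Theorem C, the exponent $\delta$ may depend on $E_0$ when $q\equiv2\pmod3$.

## 2. Conventions

A *character* of a function field is a character of finite order of its absolute Galois group, or equivalently of its idèle class group. We write $\chi(P)$ for its value on Frobenius at an unramified place $P$, and put $\chi(P)=0$ at ramified places. Then $L(\chi,u)=\prod_P(1-\chi(P)u^{\deg P})^{-1}$. We use the following standard facts; see [Ro, Chapter 9].

- Let $\chi$ be a character of a rational function field over $k$ that is ramified somewhere. Then $L(\chi,u)$ is a polynomial of degree $\deg\mathfrak f_\chi-2$, where $\mathfrak f_\chi$ is the conductor. Its inverse roots have absolute value $\sqrt q$.
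- The conductor of a character of order prime to $p$ is reduced.
- The characters of $k(t)$ with $\chi(\infty)=1$ are exactly the primitive even Dirichlet characters of $k[t]$.
- If $K'/K$ is a quadratic extension with the same constant field and with character $\phi$, then $L(\psi|_{K'},u)=L(\psi,u)L(\psi\phi,u)$.

All characters that we count satisfy $\chi(\infty)=1$. We write $K_\infty=k((1/t))$.

## 3. Forced zeros

Throughout this section $e$ is even, except in the proof of Corollary A′, where the results are applied over $\mathbb F_r$.

Fix $c\in k^*$. Put $\epsilon=1$ if $-c$ is a square in $k$, and $\epsilon=-1$ otherwise. Both signs occur as $c$ varies. Let
$$K=k(s),\qquad \tau(s)=4c/s,\qquad K_0=K^\tau=k(s+4c/s).$$
Let $\phi$ be the quadratic character of the extension
$$K'=K\bigl(\sqrt{s^2-4c}\bigr)=k(t),\qquad s=t+c/t.$$
The conductor of $\phi$ has degree $2$, so $L(\phi,u)=1$. Since $\tau(s^2-4c)=-c\,(2/s)^2(s^2-4c)$, we have
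$$\phi(\tau P)=\epsilon^{\deg P}\phi(P).\tag{1}$$

### 3.1. Anti-invariant characters

Let $\mathcal A$ be the group of characters $\psi$ of $K$ with $\psi^\ell=1$ and $\psi\circ\tau=\psi^{-1}$. Call a place $v$ of $K_0$ *admissible* if one of the following holds:

- $v$ splits in $K$ and $q^{\deg v}\equiv1\pmod\ell$;
- $v$ is inert in $K$ and $q^{\deg v}\equiv-1\pmod\ell$.

**Lemma 1.** *We have $\mathcal A=\bigoplus_v\langle\psi_v\rangle$, where $v$ runs over the admissible places. Here $\psi_v$ has order $\ell$ and is ramified exactly at the places above $v$.*

*Proof.* The group of idèle classes of $K$ of degree zero is $(\prod_P\mathcal O_P^*)/k^*$, and $\ell\nmid q(q-1)$. So there is an exact sequence
$$1\to\mu_\ell\to\{\psi:\psi^\ell=1\}\to\bigoplus_P\operatorname{Hom}(k(P)^*,\mu_\ell)\to1,$$
where $\mu_\ell$ is the group of constant characters $P\mapsto\zeta^{\deg P}$.

The involution $\tau$ acts trivially on the constant characters. Since $\ell$ is odd, $\mathcal A$ is isomorphic to the $(-1)$-eigenspace of $\tau$ on the last term. We compute this eigenspace above each place $v$ of $K_0$.

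Above a split place it has order $\ell$ if $\ell\mid q^{\deg v}-1$, and is trivial otherwise. Above an inert place, $\tau$ acts on $k(P)^*$ as the $q^{\deg v}$-th power map. So the eigenspace has order $\ell$ if $\ell\mid q^{\deg v}+1$, and is trivial otherwise. Above a ramified place, $\tau$ acts trivially on the residue field and the eigenspace is trivial. ∎

The *support* of $\psi\in\mathcal A$ is the set of $v$ at which it has a nontrivial component. Let $M(\psi)$ be the sum of the degrees of these places. The conductor of $\psi$ has degree $2M(\psi)$. It is disjoint from the conductor of $\phi$, because the zeros of $s^2-4c$ are the ramified places of $K/K_0$.

Call $\psi$ *forcing* if its support contains an odd number of inert places. By the definition of admissibility, this is equivalent to
$$q^{M(\psi)}\equiv-1\pmod\ell.\tag{2}$$

**Proposition 2.** *If $\psi\in\mathcal A$ is forcing, then $1-\epsilon qu^2$ divides $L(\psi\phi,u)$.*

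*Proof.* Put $M=M(\psi)$. The conductor of $\psi\phi$ has degree $2M+2$, so
$$L(\psi\phi,u)=\prod_{i=1}^{2M}(1-\beta_iu).$$
We compute $\prod\beta_i$ in two ways.

*By symmetry.* Applying $\tau$ to the Euler product and using (1) gives $L(\psi\phi,u)=L(\bar\psi\phi,\epsilon u)$. Since $\bar\beta_i=q/\beta_i$, the multiset $\{\beta_i\}$ is stable under $\beta\mapsto\epsilon q/\beta$.

Choose $\gamma$ with $\gamma^2=\epsilon q$, and let $m_\pm$ be the multiplicity of $\pm\gamma$. The other inverse roots occur in pairs with product $\epsilon q$. Hence $m_++m_-$ is even, and
$$\prod\beta_i=(-1)^{m_-}(\epsilon q)^M.\tag{3}$$

*By a congruence.* Let $\lambda=(1-\zeta_\ell)\subset\mathbb Z[\zeta_\ell]$. We have $\psi(P)\equiv1\pmod\lambda$ for $P\nmid\mathfrak f_\psi$. Comparing Euler products, and using $L(\phi,u)=1$, gives
$$L(\psi\phi,u)\equiv\prod_{P\mid\mathfrak f_\psi}\bigl(1-\phi(P)u^{\deg P}\bigr)\pmod\lambda.$$
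The coefficients of $u^{2M}$ show that $\prod\beta_i\equiv\prod_{P\mid\mathfrak f_\psi}(-\phi(P))$.

We claim that each place $v$ of degree $j$ in the support contributes $\epsilon^j$ to the last product. If $v$ splits, its contribution is $\phi(P)\phi(\tau P)=\epsilon^j$ by (1).

Suppose that $v$ is inert. Let $x\in\mathbb F_{q^{2j}}$ be the residue of $s$ at the place $P$ above $v$. Its conjugate over $\mathbb F_{q^j}$ is $x'=4c/x$. The norm of $x^2-4c=x(x-x')$ to $\mathbb F_{q^j}$ is $-4c(x-x')^2$. The element $(x-x')^2$ is a nonsquare in $\mathbb F_{q^j}$. So $\phi(P)=-\epsilon^j$, and the contribution is again $\epsilon^j$. This proves the claim, and
$$\prod\beta_i\equiv\epsilon^M\pmod\lambda.\tag{4}$$

By (3) and (4), $(-1)^{m_-}q^M\equiv1\pmod\ell$. By (2), $m_-$ is odd. Therefore $m_+$ is odd as well. ∎

### 3.2. Counting

**Lemma 3.** *Put $b=(\ell-1)/e$. There are $\gg q^yy^{b-1}$ forcing characters $\psi\in\mathcal A$ with $\psi(\infty)=1$ and $M(\psi)\le y$.*

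*Proof.* Put $Q=q^{e/2}$. The admissible places are the split places of degree $ie/2$ with $i$ even, and the inert places of degree $ie/2$ with $i$ odd. Write $i(v)$ for this integer $i$. Since $K/K_0$ is geometric, the Chebotarev theorem shows that there are $Q^i/(ei)+O(Q^{i/2})$ admissible places with $i(v)=i$.

For any finite set $S$ of admissible places, it follows that
$$\prod_{v\notin S}\bigl(1+(\ell-1)w^{i(v)}\bigr)=(1-Qw)^{-b}H(w),$$
where $H$ is holomorphic for $|w|<Q^{-1/2}$ and $H(1/Q)>0$. The coefficient of $w^i$ is therefore asymptotic to a positive multiple of $Q^ii^{b-1}$. So $\gg q^yy^{b-1}$ elements of $\mathcal A$ have support disjoint from $S$ and $M(\psi)\le y$.

It remains to choose $S$ so that each such element becomes forcing, with value $1$ at $\infty$, after multiplication by an element supported on $S$. This operation is injective and increases $M$ by $O(1)$.

The place $\infty$ lies over a split place of degree $1$, which is not admissible. So evaluation at $\infty$ is a homomorphism $\mathcal A\to\mu_\ell$. There are two cases.

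Suppose that $\psi_v(\infty)=1$ for some inert admissible $v$. Let $S$ consist of $v$ and, if one exists, an admissible $v'$ with $\psi_{v'}(\infty)\ne1$. First use a power of $\psi_{v'}$ to correct the value at $\infty$. Then use $\psi_v$ to correct the parity.

Otherwise, let $S$ consist of any three inert admissible places. Every element of $\mu_\ell$ is a product of exactly two nontrivial elements, and also of exactly three. So we can correct the value at $\infty$ with either parity. ∎

**Proof of Theorem A.** Choose $c$ so that $\alpha^2=\epsilon q$. Take $\psi$ as in Lemma 3 with $y=n/4$, and let $\chi$ be its restriction to $K'=k(t)$.

The place $t=\infty$ lies above $s=\infty$, so $\chi(\infty)=1$. Thus $\chi$ is a primitive Dirichlet character of order $\ell$. Its conductor has degree $4M(\psi)\le n$. By Proposition 2, the polynomial
$$L(\chi,u)=L(\psi,u)L(\psi\phi,u)$$
vanishes at $1/\alpha$. The map $\psi\mapsto\chi$ is injective because $[K':K]=2$ is prime to $\ell$. Lemma 3 now gives the bound. ∎

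**Proof of Corollary A′.** Write $q=r^f$. If $f$ is odd, then $q$ has even order modulo $\ell$, and Theorem A applies.

Suppose that $f$ is even. Carry out the construction over $\mathbb F_r$ with $c=1$. We obtain $\gg r^{n/4}$ forcing characters $\psi$ with $4M(\psi)\le n$. They remain distinct over $\mathbb F_q$, since they are determined by their restrictions to the inertia groups. The place $s=2$ is fixed by $\tau$, so $\psi$ takes the value $1$ there.

Over $\mathbb F_q$, the function $L(\psi\phi,u)$ has the inverse root $\gamma^f\in\{\pm\sqrt q\}$. Twisting $\phi$ by the constant quadratic character of $\mathbb F_q(s)$ changes the sign of this root.

Both $\phi$ and its twist cut out rational function fields that are ramified at $s=2$. Choose the field that gives the required sign, and choose a generator $t$ of it whose pole lies above $s=2$. Restricting the characters $\psi$ to this field proves the corollary. ∎

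**Proof of Theorem B.** Here $e=2$, so every inert place $v$ of degree $1$ is admissible. For such a place, $L(\psi_v,u)=1$ and $L(\psi_v\phi,u)$ has degree $2$. By Proposition 2, the restriction $\chi$ of $\psi_v$ to $K'$ has conductor of degree $4$ and satisfies
$$L(\chi,u)=1-\epsilon qu^2.$$
It suffices to arrange that $\chi$ takes the value $1$ at some place of $K'$ of degree $1$, since we can move that place to infinity. We must do this for one square $c$ and for one nonsquare $c$.

Let $c=1$. Choose any $x\in\mathbb F_{q^2}\setminus k$ of norm $4$. Its minimal polynomial lies over an inert place $v$ of degree $1$. The place $s=2$ is fixed by $\tau$, so $\psi_v$ takes the value $1$ there. The place of $K'$ above it has degree $1$, as required.

For the nonsquare case, let $g$ generate $\mathbb F_{q^2}^*$. Put $x=g^\ell$ and $4c=x^{q+1}$. Then $c$ is a nonsquare, and so $x\notin k$. The minimal polynomial $P$ of $x$ lies over an inert place $v$ of degree $1$.

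Let $\psi$ be a Dirichlet character of $k[s]$ modulo $P$ of order $\ell$. Since $\tau$ acts on $k(P)^*$ as the $q$-th power map, $\psi\cdot(\psi\circ\tau)$ is unramified, and hence constant. Its value at $\infty$ is $\psi(\infty)\psi(s\bmod P)$. This equals $1$, because $x$ is an $\ell$-th power. So $\psi$ is a nontrivial power of $\psi_v$ with $\psi(\infty)=1$, as required.

The bound $N_\ell(\alpha;n)\gg q^{n/2}$ follows from Proposition D with $d=4$. ∎

## 4. Proof of Proposition D

Let $B\subset\mathbb P^1$ be the reduced branch divisor. For a nonconstant $h\in k(t)$, put $\chi_h=h^*\psi$ and $D_h=h^*B$. The conductor of $\chi_h$ is supported on $D_h$, and it contains every place $P$ with $v_P(D_h)=1$. Put $m=\lfloor n/d\rfloor$. If $\deg h\le m$, then this conductor has degree at most $n$.

If $\chi_h$ is ramified, its cover maps equivariantly onto $C$. Pull-back on $H^1$ is injective, so $L(\psi,u)$ divides $L(\chi_h,u)$.

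**The condition at infinity.** Since $C$ is smooth and has a $k$-point, $C(K_\infty)$ is infinite. So the image of $C(K_\infty)$ contains a disc in $K_\infty$ that avoids the branch points. For $h$ in this disc, $\chi_h(\infty)=1$.

For suitable fixed $h_0\in k(t)$ and $j$, the disc contains $h_0+t^{-j}g$ for every $g\in k(t)$ that is regular at $\infty$. There are $q^{2i+1}-q^{2i-1}$ rational functions of degree $i\ge1$, and at least half are regular at $\infty$. Hence the disc contains $\gg q^{2m}$ functions of degree at most $m$.

**A lattice bound.** For every place $P$ and every $i\ge1$,
$$\#\{h:\deg h\le m,\ v_P(D_h)\ge i\}\le d\bigl(1+q^{2m+2-i\deg P}\bigr).\tag{5}$$
After a change of coordinate we may assume that $P$ is finite. Write $h=U/V$ in lowest terms. By Hensel's lemma, $(U:V)$ is one of at most $d$ points of $\mathbb P^1(k[t]/P^i)$.

Each of these points defines a lattice in $k[t]^2$. It has a reduced basis of degrees $m_1\le m_2$ with $m_1+m_2=i\deg P$. If $m_2>m$, all lattice vectors of degree at most $m$ are proportional. Otherwise there are $q^{2m+2-i\deg P}$ of them. This proves (5).

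**Discarding bad functions.** Fix a small $\delta>0$, and call a place *large* if its degree exceeds $\delta m$. We discard three kinds of $h$.

1. Those that are inseparable or have degree less than $0.9m$. There are $O(q^{1.8m})$ of these.

2. Separable $h$ with $v_P(D_h)\ge2$ for some large $P$. Such a $P$ ramifies for $h$, so $\deg P<2m$ by Riemann–Hurwitz. By (5), their number is
$$\ll\sum_{\delta m<\deg P<2m}\bigl(1+q^{2m-2\deg P}\bigr)=o(q^{2m}).$$

3. Those with $S(h):=\sum_{\deg P\le\delta m}v_P(D_h)\deg P>m/2$. Summing (5) over $P$ and over $i\le dm/\deg P$ gives
$$\sum_hS(h)\ll mq^{\delta m}+\delta mq^{2m},$$
with a constant independent of $\delta$. So there are $O(q^{\delta m}+\delta q^{2m})$ of these.

For $\delta$ small enough, $\gg q^{2m}$ functions in the disc remain.

**Bounded multiplicity.** For a remaining $h$, the large part of $D_h$ is reduced. Its degree is at least $2.7m-0.5m>2m$, and it consists of at most $d/\delta$ places. These are exactly the large places in the conductor of $\chi_h$. In particular, $\chi_h$ is ramified and determines these places.

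At each of them the value of $h$ lies in $B$, which leaves at most $d$ choices. Two distinct functions of degree at most $m$ agree at no more than $2m$ geometric points. So these values determine $h$.

Thus at most $d^{d/\delta}$ of the remaining functions give the same character. We obtain $\gg q^{2m}\gg q^{2n/d}$ characters. ∎

## 5. Cubic twists

Let $p\ge5$, and write $E_0:y^2=x^3+a_4x+a_6$.

Suppose that a geometrically connected cyclic cubic cover $C\to\mathbb P^1_k$ admits a nonconstant map to $E_0$. Then $\alpha$ is an inverse root of the $L$-function of one of its two nontrivial characters. If $C$ has $d$ branch points and $C(k)\ne\emptyset$, Proposition D gives
$$N_3(E;n)\gg q^{2n/d}.$$
So it suffices to find such a cover.

### 5.1. The explicit cases

Let $q\equiv1\pmod3$. If $a_4=0$, take $C=E_0$, written as $x^3=y^2-a_6$. This has $d=3$.

If $a_4\ne0$, take the curve of [Do]:
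$$C:\quad 4s^2z^3=s^8+18a_4s^4+108a_6s^2-27a_4^2.$$
It maps to $E_0$ by
$$x=\frac{s^2-z}{3},\qquad y=sx+\frac{3a_4-s^4}{6s}.$$
This cover of the $s$-line is totally ramified at $s=0$ and unramified at $s=\infty$. So it is geometrically connected, has a $k$-point, and has $d\le9$. The map to $E_0$ is nonconstant because $z\notin\bar k(s)$.

If $q\equiv2\pmod3$ and $E_0$ is supersingular, then $q$ is an odd power of $p$, and so $a=0$. Theorem B applies.

Now suppose that $q\ge17$ and that $\{O,T,-T\}$ is a Galois-stable subgroup of order $3$. The pencil spanned by the divisors $3(T)$ and $3(-T)$ defines a map $E_0\to\mathbb P^1$ of degree $3$ over $k$.

If this map has a third totally ramified point, then it is geometrically cyclic and $j(E_0)=0$. The cases above then give $\delta\ge1/2$.

Otherwise the map has exactly two further branch points, both simple. Its Galois closure $C$ has group $S_3$, both over $k$ and over $\bar k$. The quotient $C/A_3$ has genus $0$, so it is $\mathbb P^1_k$. The cover $C\to C/A_3$ has $d=4$, and $C$ has genus $2$. Finally, $\#C(k)\ge q+1-4\sqrt q>0$.

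It remains to treat ordinary, non-exceptional curves when $q\equiv2\pmod3$. We assume this from now on.

### 5.2. A criterion for a rational curve

The description of Galois orbits of $(-2)$-curves in the next proof is known; compare [BLvL] and [BT, §8].

**Lemma 4.** *Let $X/k$ be a K3 surface, and let $F$ denote Frobenius acting on $\Lambda=\operatorname{Pic}(X_{\bar k})$. Suppose that some $\rho\in\Lambda$ satisfies*
$$F\rho=\rho,\qquad \rho^2=-2,\qquad \rho\notin(1+F)\Lambda.$$
*Then $X$ contains a curve isomorphic to $\mathbb P^1_k$.*

*Proof.* The set of such classes is stable under $-1$ and under isometries that commute with $F$. By Riemann–Roch, one of $\pm\rho$ is effective. Choose an effective $\rho$ in this set of least degree with respect to an ample class.

Some irreducible curve $R_1$ satisfies $\rho\cdot R_1<0$. It is a smooth rational curve with $R_1^2=-2$. Let $R_1,\dots,R_m$ be its Galois orbit, and put $D=\sum R_i$.

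Every $R_i$ meets $\rho$ negatively, so $D$ lies in the fixed part of $|\rho|$. Hence $h^0(D)=1$, and Riemann–Roch gives $D^2<0$. Since
$$D^2=m\Bigl(-2+\sum_{i>1}R_1\cdot R_i\Bigr),$$
each $R_i$ meets the others at most once in total.

So the connected components $D_1,\dots,D_c$ of $D$ are either all single curves, or all pairs of curves meeting once. In both cases $D_i^2=-2$, and the $R_i$ span a negative definite lattice.

The product of the reflections in the $D_i$ commutes with $F$. It sends $\rho$ to $\rho-bD$, where $b=-\rho\cdot D_1>0$. By minimality this class is not effective, so $bD-\rho$ is effective.

By negative definiteness, $bD$ is the only effective divisor in its class. Hence $\rho$ is an integral combination of the $R_i$. As $\rho$ is invariant, it is a multiple of $D$. The equation $\rho^2=-2$ now forces $c=1$ and $\rho=D$.

If $m=2$, then $\rho=(1+F)R_1$, which is excluded. So $m=1$. Thus $R_1$ descends to a smooth curve of genus $0$ over $k$, and this curve is $\mathbb P^1_k$. ∎

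### 5.3. An abelian surface with a suitable divisor class

Let
$$A_0=\{(P_1,P_2,P_3)\in E_0^3:P_1+P_2+P_3=O\},$$
and let $\sigma$ be the cyclic shift. Then $1+\sigma+\sigma^2=0$. The eigenvalues of $\sigma$ on the tangent space are the two primitive cube roots of unity $\omega,\omega^2$.

**Lemma 5.** *After replacing $E_0$ by a $k$-isogenous curve if necessary, there exist:*

- *a subgroup $G\subset A_0(\bar k)$ of order prime to $3p$, stable under $\sigma$ and Frobenius;*
- *a $\sigma$-invariant class $\eta\in\operatorname{NS}(A_{\bar k})\setminus2\operatorname{NS}(A_{\bar k})$, where $A=A_0/G$;*
- *integers $x,y$ with $x$ odd and $3(\eta^2)x^2-2y^2=-2$.*

*Proof.* Let $\varphi:A_0\to A$ be the quotient map. We take $\eta=\varphi_*\eta_0$ for a $\sigma$-invariant class $\eta_0$. Then $\varphi^*\eta=|G|\eta_0$ and $\eta^2=|G|\eta_0^2$.

*Case 1: $\mathbb Q(\alpha)\ne\mathbb Q(i)$.* Then $i\notin\mathbb Q(\alpha,\sqrt{-3})$. So there is a prime $r\ne p$ with $r\equiv7\pmod{12}$ that splits in $\mathbb Q(\alpha)$.

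Frobenius has an eigenvector $T\in E_0[r]$. Choose an integer $w$ with $1+w+w^2\equiv0\pmod r$, and let $G$ be generated by $(T,wT,w^2T)$. Let $\eta_0$ be the sum of the three curves $\{P_i=O\}$, so that $\eta_0^2=6$. Then $\eta^2=6r$. This is not divisible by $4$, so $\eta$ is not divisible by $2$.

Let $(y,z)$ be the least positive solution of $y^2-rz^2=1$. We claim that $z$ is odd. Otherwise, factoring
$$\frac{y+1}2\cdot\frac{y-1}2=r\Bigl(\frac z2\Bigr)^2$$
into coprime factors gives a smaller positive solution of $y_1^2-rz_1^2=\pm1$. The sign $+$ contradicts minimality. The sign $-$ is impossible because $r\equiv3\pmod4$.

Also $3\mid z$, since otherwise $y^2\equiv2\pmod3$. Take $x=z/3$.

*Case 2: $\mathbb Q(\alpha)=\mathbb Q(i)$.* Since $E_0$ is ordinary, $p\equiv1\pmod4$, and so $q\equiv5\pmod{12}$. Since $E_0$ is not exceptional, $a\equiv2\pmod4$. Hence $\alpha\equiv1\pmod{2\mathbb Z[i]}$. By [Wa, Theorem 4.2] we may assume that $\operatorname{End}E_0=\mathbb Z[i]$. Then $E_0[2]$ is $k$-rational.

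Identify $A_0$ with $E_0^2$ by $(P_1,P_2)$. Néron–Severi classes are then Hermitian matrices over $\mathbb Z[i]$, and self-intersection is twice the determinant. Put
$$\eta_0=\begin{pmatrix}2&1\\1&2\end{pmatrix}+i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Both summands are $\sigma$-invariant, and $\eta_0^2=4$. So $\eta_0$ is a polarization of type $(1,2)$.

The alternating form that $\eta_0$ induces on $A_0[2]$ has a $\sigma$-stable radical of order $4$. This radical is a line in the plane $A_0[2]$ over $\mathbb F_2[\sigma]=\mathbb F_4$. Let $G$ be any other line. The form is nondegenerate on $G$.

If $\eta=2\eta'$, then $2\eta_0=\varphi^*\eta'$. This would force $G$ to be isotropic for the form [Mu, §23]. So $\eta$ is not divisible by $2$. Finally $\eta^2=16$, and we take $(x,y)=(1,5)$. ∎

**Proposition 6.** *Some geometrically connected cyclic cubic cover of $\mathbb P^1_k$ admits a nonconstant map to $E_0$.*

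*Proof.* Take $A,\eta,x,y$ as in Lemma 5. The quotient $A/\sigma$ has nine singular points, all of type $A_2$. Its minimal resolution $X$ is a K3 surface [Ka]. Indeed, $\sigma$ preserves the $2$-form of $A$ and has no invariants on $H^1(A,\mathcal O_A)$.

At a fixed point of $\sigma$, choose local coordinates $u_1,u_2$ with eigenvalues $\omega,\omega^2$. The projectivized tangent cone of the quotient consists of the two lines $u_1^3=0$ and $u_2^3=0$. These are the two exceptional curves above that point.

If the fixed point is $k$-rational, Frobenius interchanges these two curves, because $\omega^q=\omega^2$. Hence no exceptional curve is Galois-stable. Let $\xi$ be the sum of the two exceptional curves above the origin. Then $F\xi=\xi$ and $\xi^2=-2$.

Since $E_0$ is ordinary, all its geometric endomorphisms are defined over $k$. So Frobenius acts trivially on $\operatorname{NS}(A_{\bar k})$. By Lang's theorem, $\eta$ is the class of a line bundle $\mathcal L$ defined over $k$.

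The bundle $\mathcal L\otimes\sigma^*\mathcal L\otimes(\sigma^2)^*\mathcal L$ descends to $A/\sigma$. Let $h$ be the pull-back to $X$ of the descended bundle. Then $Fh=h$, $h\cdot\xi=0$ and $h^2=3\eta^2$. Therefore
$$\rho=xh+y\xi$$
satisfies $F\rho=\rho$ and $\rho^2=-2$.

Define $\theta:\operatorname{Pic}(X_{\bar k})\to\operatorname{NS}(A_{\bar k})$ as follows. Restrict to the complement of the exceptional curves, pull back to $A$ minus its fixed points, and extend to $A$. This map commutes with Frobenius, so it sends $(1+F)\operatorname{Pic}(X_{\bar k})$ into $2\operatorname{NS}(A_{\bar k})$. But $\theta(\rho)=3x\eta$ is not divisible by $2$.

By Lemma 4, $X$ contains a curve isomorphic to $\mathbb P^1_k$. It is not exceptional, so it gives a nonconstant map $\mathbb P^1_k\to A/\sigma$.

Pull back $A\to A/\sigma$ along this map and normalize. The resulting cyclic cubic cover $C$ is geometrically connected, because $A$ contains no rational curve. It maps nontrivially to $A$, and hence to $E_0$. ∎

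### 5.4. Splitting the place at infinity

The cover in Proposition 6 need not have a $k$-point. The next lemma corrects this, and so completes the proof of Theorem C. It uses a genus one fibration of the kind used in [FKK].

**Lemma 7.** *Let $q\equiv2\pmod3$. Suppose that $E_0$ has a nonconstant point over a geometric cyclic cubic extension $L$ of $k(t)$. Then it has one over such an extension in which $\infty$ splits.*

*Proof.* The place $\infty$ cannot ramify in $L$, because $3\nmid q-1$. So we may assume that it is inert. Put $\pi=1/t$, so that $L_\infty=\mathbb F_{q^3}((\pi))$.

Let $P$ be the given point, and let $\sigma$ generate $\operatorname{Gal}(L/k(t))$. The point $P-\sigma P$ is nonconstant. Otherwise it would be killed by $3$, and $3P$ would lie in $E_0(k(t))=E_0(k)$. Put
$$P_1=\#E_0(\mathbb F_{q^3})\cdot(P-\sigma P).$$
Its conjugates $P_1,P_2,P_3$ are nonconstant, sum to $O$, and reduce to $O$ at $\infty$.

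*Step 1: the line through the three points.* In the coordinates $z=x/y$ and $w=1/y$, the curve is
$$w=z^3+a_4zw^2+a_6w^3.$$
Write $z(P_i)=\xi_i\pi^j+\cdots$, where $j\ge1$ and the $\xi_i\in\mathbb F_{q^3}^*$ are conjugate over $k$. The formal group law gives $\xi_1+\xi_2+\xi_3=0$. Since $p\ne3$, the $\xi_i$ do not lie in $k$, so they are distinct. Also $\xi_1^2+\xi_1\xi_2+\xi_2^2\ne0$, because $\mathbb F_{q^3}$ contains no primitive cube root of unity.

The line through the $P_i$ is defined over $k(t)$. Using $w=z^3+O(z^7)$, we find that its equation is $w=\nu(z-\mu)$, with
$$\nu=(\xi_1^2+\xi_1\xi_2+\xi_2^2)\pi^{2j}+\cdots,\qquad -\nu\mu=\xi_1\xi_2\xi_3\pi^{3j}+\cdots.$$
Thus $\nu$ and $\mu$ are nonzero elements of $k(t)$ that vanish at $\infty$.

*Step 2: a curve of genus one.* Keep $\mu$ fixed. The line $w=T(z-\mu)$ meets $E_0$ at the roots of
$$g_T(z)=z^3+a_4T^2z(z-\mu)^2+a_6T^3(z-\mu)^3-T(z-\mu).$$
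As a polynomial in $z-\mu$, its coefficients have degrees at most $3,2,1,0$ in $T$. The formula for the discriminant of a cubic then gives $\operatorname{disc}g_T=T^2\Delta(T)$, where
$$\deg\Delta\le4,\qquad \Delta(0)=-27\mu^2,\qquad \Delta(T)\equiv4T(1+a_4T^2+a_6T^3)\pmod\pi.$$
The reduction is separable as a binary quartic. So $Y:V^2=\Delta(T)$ is a curve of genus one over $k(t)$ with good reduction at $\infty$.

The discriminant of $g_\nu$ is a square in $k(t)$, because its roots are permuted cyclically. Hence $Y$ has a $k(t)$-point $y$ with $T(y)=\nu$. This point reduces to $(0,0)$.

By Hensel's lemma, $\Delta$ has a root $\nu_0\in\pi k[[\pi]]$. It is nonzero because $\Delta(0)\ne0$. Take $y_0=(\nu_0,0)$ as the origin of $Y$ over $K_\infty$.

The divisor $2(y_0)$ lies in the $k(t)$-rational class $\kappa$ of the fibres of $T$. For odd $m$, the point $[m]y$ has class $m(y)-\frac{m-1}2\kappa$, so it is defined over $k(t)$. Since $y$ lies in the kernel of reduction, $[p^i]y\to y_0$ as $i\to\infty$.

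We therefore obtain elements $\nu'\in k(t)^*$, arbitrarily close to $\nu_0$, for which $\operatorname{disc}g_{\nu'}$ is a square in $k(t)$.

*Step 3: the new cubic extension.* The cubic $g_{\nu_0}$ has a multiple root, but it has no triple root. A triple root would give a flex of $E_0$ that reduces to $O$. Flexes are constant points, so this flex would be $O$. However, the line $w=\nu_0(z-\mu)$ does not pass through $O$.

So $g_{\nu_0}$ has a simple root, and this root lies in $K_\infty$. For $\nu'$ close enough to $\nu_0$, the cubic $g_{\nu'}$ also has a root in $K_\infty$.

Suppose that $g_{\nu'}$ had a root in $\bar k(t)$. Since its discriminant is a square, all three roots would lie in $\bar k(t)$. The three intersection points with $E_0$ would then be constant, and so would the line $w=\nu'(z-\mu)$. This is impossible, because $\mu$ is nonconstant.

Thus $g_{\nu'}$ is irreducible over $\bar k(t)$. It defines a geometric cyclic cubic extension of $k(t)$ in which $\infty$ splits, and $E_0$ has a nonconstant point over this extension. ∎
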